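# Wave function correlations and the AC conductivity of a white-noise wire at arbitrary energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-energy correlations in a wire with a white-noise potential have been calculated at high energies and deep in the tail of the spectrum. We show that the two-instanton formula of Falco, Fedorenko and Gruzberg is the tail limit of an identity that is exact at all energies, frequencies and disorder strengths. In this identity the states of interest are inserted, as solitons, into a fresh white-noise background. It gives the local AC conductance in closed form at every frequency. It also gives the $\omega^2\ln\omega$ correction to the Mott-Berezinskii law at every Fermi energy, and so fixes the frequency scale under the logarithm. This scale interpolates between the weak-disorder and instanton values.

## Introduction

Any amount of disorder localizes the electrons of a one-dimensional wire [1]. Such a wire carries no direct current at zero temperature, yet it absorbs radiation of arbitrarily low frequency. Mott [2] traced the absorption to resonant pairs of states and predicted $\mathrm{Re}\,\sigma(\omega)\propto\omega^2\ln^2\omega$. His argument does not fix the frequency scale under the logarithm. That requires the next term, of order $\omega^2\ln\omega$.

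Controlled calculations exist at the two ends of the spectrum. At large positive energy, Berezinskii's diagram technique gives the conductivity [3,4] and the correlators of wave functions [5]. Ivanov *et al.* [6] explained the latter by hybridization of states with log-normal tails.

At large negative energy one can use instantons [7,8] or an expansion in the density of wells [9]. The most complete result there is due to Falco, Fedorenko and Gruzberg [10]. They integrated the Gaussian fluctuations around the exact two-instanton solution, and obtained the correlators and the conductivity for all frequencies that keep both levels in the tail. Their formulas are the leading order in the inverse instanton action.

Between these regimes less is known. There is a rigorous upper bound for the lattice model [11] and a version of Mott's argument based on the localization landscape [12]. To our knowledge, the subleading logarithm has not been calculated there, nor have corrections to the two-instanton formula.

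Our method has several precedents. Vorov and Vagov [13] used isospectral Korteweg-de Vries (KdV) deformations to calculate the density of states. The KdV flow preserves white noise [14], and double commutation at a marked eigenvalue enters a recent proof that this flow is mixing [15]. Our eq. (6) is the zero-absorption limit of a distribution found by Fyodorov [16]. Our eq. (7) is an analogue of the Brownian Burke property of O'Connell and Yor [17]. We claim no priority for these single-energy ingredients.

In this paper we combine them to remove both the restriction to the tail and the Gaussian approximation. We obtain exact representations of the correlators and of the conductivity, eqs. (12), (15) and (23). From these we derive a closed expression for the local conductance, eq. (20), and the low-frequency law with its subleading term, eqs. (24) and (25).

## Model

We set $\hbar=2m=1$ and consider spinless electrons in a centered Gaussian potential,

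$$H=-\partial_x^2+V(x),\qquad \langle V(x)V(x')\rangle=\gamma\,\delta(x-x').\tag{1}$$

The tail is the region $E<0$, $\mathcal A=|E|^{3/2}/2\gamma\gg1$, but we impose no such condition. We write $\rho$, $N$ and $\lambda$ for the density of states (DOS), the integrated DOS and the Lyapunov exponent. Eigenfunctions $\psi_k$ are real and normalized. Identities containing delta functions of energy hold after integration with a test function.

We use three known facts. First, the spectrum is pure point, the eigenfunctions decay exponentially, and at each end of the line at most one solution of $Hu=Eu$, up to a factor, is square integrable [18].

The second is the matching formula of the phase formalism [19,20]. Let $u$ and $r$ be the solutions at energy $E$ that decay at $-\infty$ and $+\infty$, respectively. For a nonnegative functional $\mathcal O$, even in the wave function,

$$\Big\langle\sum_k\delta(E-E_k)\,\psi_k(0)^2\,\mathcal O[V,\psi_k]\Big\rangle=\Big\langle\delta\Big(\frac{u'(0)}{u(0)}-\frac{r'(0)}{r(0)}\Big)\mathcal O[V,\psi]\Big\rangle .\tag{2}$$

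Here $\psi$ is the normalized continuous function proportional to $u$ for $x<0$ and to $r$ for $x>0$. The formula expresses the fact that the mismatch of logarithmic derivatives vanishes at the levels, with slope $-1/\psi_k(0)^2$.

The third is double commutation [21]. Let $u$ be a solution at energy $E$ in a potential $V_0$, with $U(x)=\int_{-\infty}^xu^2$ finite and $U(\infty)=\infty$. For $c>0$ put

$$V=V_0-2[\ln(c+U)]'',\qquad \psi=\frac{\sqrt c\,u}{c+U}.\tag{3}$$

Then $\psi$ is a normalized eigenfunction of $V$ with energy $E$. The map

$$T\phi=\phi-\frac{u}{c+U}\int_{-\infty}^xu\phi,\qquad \int_{-\infty}^x(T\phi)^2=\int_{-\infty}^x\phi^2-\frac{\big(\int_{-\infty}^xu\phi\big)^2}{c+U},\tag{4}$$

carries left-decaying solutions for $V_0$ to left-decaying solutions for $V$ at the same energy. It is unitary from $L^2$ onto the orthogonal complement of $\psi$, so all other levels are unchanged. The underlying algebra uses no regularity of $V_0$ and applies to white noise. The action on solutions at other energies also holds for $c=0$.

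## Density of states

Let $u$ be the left-decaying solution in a white noise $V$, and define

$$y=u/\sqrt U,\qquad g=y^2=(\ln U)',\qquad z=u'/u .$$

Differentiating twice gives

$$y''=-Ey-\tfrac14y^5-2y^2y'+yV.\tag{5}$$

This is a Langevin equation for a sextic oscillator, with $x$ as time. The friction $2y^2$ and the noise intensity $\gamma y^2$ satisfy the Einstein relation. Hence the Gibbs weight $\exp[-2(y'^2+Ey^2+y^6/12)/\gamma]$ is stationary, and the equilibrium motion is statistically invariant under $x\to-x$.

The equilibrium motion is the solution we need. Indeed, starting from it, put $U=\exp\int_0^xy^2$ and $u=y\sqrt U$. Then $Hu=Eu$ and $U'=u^2$, and the ergodic theorem gives $U(-\infty)=0$ and $U(\infty)=\infty$. In particular $\langle g\rangle=2\lambda$.

Since $y'/y=z-g/2$, the joint density of $z$ and $g>0$ is

$$p_E(z,g)=\frac{2N}{\gamma}\exp\Big[-\frac2\gamma\int_{z-g}^{z}(t^2+E)\,dt\Big].\tag{6}$$

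The prefactor follows from the node-counting rule $z^2\int p_E\,dg\to N$ as $|z|\to\infty$ [19,20]. The density is invariant under $z\to g-z$. The marginal of $g$ is proportional to $g^{-1/2}e^{-2Eg/\gamma-g^3/6\gamma}$, and at fixed $g$ the variable $z$ is Gaussian with mean $g/2$ and variance $\gamma/4g$.

Time reversal changes the sign of the friction term in eq. (5). The noise that drives the backward motion is therefore

$$\tilde V=V-4yy'=V-2(\ln U)'',\tag{7}$$

and *$\tilde V$ is again a white noise of strength $\gamma$*. The state of the oscillator is independent of the noise that drives it afterwards, in either direction of time. Moreover, that state and the restriction of $\tilde V$ to $x<0$ depend only on $V$ at $x<0$. Thus the following three objects are independent: the pair $(z,g)$ at the origin, $V$ on $x>0$, and $\tilde V$ on $x<0$.

We now show that

$$\Big\langle\sum_k\delta(E-E_k)\,\mathcal O[V,\psi_k]\Big\rangle=\frac{2N}{\gamma}\int_0^\infty\frac{dc}{c}\,\big\langle\mathcal O[V,\psi]\big\rangle_0 .\tag{8}$$

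On the right, $V$ and $\psi$ are given by eq. (3), and the average is over a white noise $V_0$ of strength $\gamma$.

To compare the two sides, we weight both with $\psi(0)^2$. We describe an eigenfunction by its masses $\mu_-(x)=\int_{-\infty}^x\psi^2$ and $\mu_+(x)=\int_x^\infty\psi^2$, through

$$z_\psi=\frac{\psi'(0)}{\psi(0)},\qquad g_\pm=\frac{\psi(0)^2}{\mu_\pm(0)},\qquad V_\pm=V-2(\ln\mu_\pm)''\quad\text{on }\pm x>0 .$$

These data determine $\psi$ up to sign, and hence $V$. Indeed, $\psi/\mu_\pm$ solves the Schrödinger equation in the potential $V_\pm$, and its square is $\pm(1/\mu_\pm)'$.

On the left side of eq. (8) we use eq. (2). By eq. (7) and its mirror image, $V_-$ and $V_+$ are independent white noises, and they are independent of the three numbers. The latter have the density

$$p_E(z_\psi,g_-)\,p_E(-z_\psi,g_+)=\frac{2N}{\gamma}\,p_E(z_\psi+g_+,\,g_-+g_+).\tag{9}$$

The equality holds because the two integrals in the exponents join into one.

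On the right side, $\mu_-=U/(c+U)$ and $\mu_+=c/(c+U)$. Hence $V_+=V_0$ and $V_-=\tilde V_0$, which are again independent white noises, independent of the background variables $(z,g)$ at the origin. With $t=\mu_-(0)$ we find

$$g_+=tg,\qquad g_-=(1-t)g,\qquad z_\psi=z-g_+,\qquad \psi(0)^2\,\frac{dc}{c}=g\,dt .$$

Since $g\,dt\,dg\,dz=dg_-\,dg_+\,dz_\psi$, the three numbers have the density on the right of eq. (9). This establishes eq. (8).

Taking $\mathcal O=\psi(0)^2$ returns the known relation

$$\rho=4\lambda N/\gamma .\tag{10}$$

In the tail it gives $\rho\simeq(4|E|/\pi\gamma)e^{-16\mathcal A/3}$, the one-instanton result.

## Correlation functions

Equation (8) can be iterated. Let $u=(u_1,\dots,u_n)^T$ be the left-decaying solutions in $V_0$ at distinct energies $E_1,\dots,E_n$. Put $M(x)=\int_{-\infty}^xuu^T$ and $\hat c=\mathrm{diag}(c_a)$, and define

$$V=V_0-2[\ln\det(\hat c+M)]'',\qquad(\psi_1,\dots,\psi_n)^T=\hat c^{1/2}(\hat c+M)^{-1}u .\tag{11}$$

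Then, with the sum running over distinct levels,

$$\Big\langle\sum_{k_1,\dots,k_n}\prod_a\delta(E_a-E_{k_a})\,\mathcal O[V,\{\psi_{k_a}\}]\Big\rangle=\int\prod_a\frac{\rho(E_a)}{2\lambda(E_a)}\frac{dc_a}{c_a}\,\big\langle\mathcal O[V,\{\psi_a\}]\big\rangle_0 .\tag{12}$$

To see this, apply eq. (8) to one level. The remaining levels of $V$ are exactly those of $V_0$, which is a white noise, so eq. (8) applies again. After $n$ steps we have $n$ successive transformations (3).

Because $dc/c$ is scale invariant, we may normalize the solutions at each step by transporting them with $T$. By eq. (4), each step is then one step of Gaussian elimination in the matrix $\hat c+M$. The product of the denominators is its determinant, and the state inserted last is the corresponding component in eq. (11). The potential is symmetric in the labels, so the same formula gives the other states up to sign. This proves eq. (12).

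From now on $n=2$ and $E_{1,2}=E\mp\omega/2$. Subscripts 1 and 2 refer to these energies, and we drop the subscript on the background average. We normalize $M_{11}(0)=M_{22}(0)=1$ and introduce

$$Y_a=\ln M_{aa}=\int_0^xg_a,\qquad \bar Y=\frac{Y_1+Y_2}{2},\qquad\beta=\frac{Y_1-Y_2}{2},$$

$$\cos\vartheta=\frac{M_{12}}{\sqrt{M_{11}M_{22}}},\qquad\eta=-\ln\sin^2\vartheta,\qquad c_{1,2}=e^{s\mp f},\tag{13}$$

with $0<\vartheta<\pi$. The process $\eta(x)$ is stationary. In these variables $\det(\hat c+M)=e^{s+\bar Y}\mathcal D$, where

$$\mathcal D(x)=e^{s-\bar Y}+2\cosh(f+\beta)+e^{\bar Y-\eta-s}.\tag{14}$$

The local DOS correlator $R$ and the dynamic correlator $S$, normalized by $\rho_1\rho_2$ as in ref. [10], become

$$\begin{aligned}R(\omega,x)&=\frac1{2\lambda_1\lambda_2}\int ds\,df\,\langle\psi_1(0)^2\psi_2(x)^2\rangle,\\ S(\omega,x)&=\frac1{2\lambda_1\lambda_2}\int ds\,df\,\langle\psi_1(0)\psi_2(0)\psi_1(x)\psi_2(x)\rangle .\end{aligned}\tag{15}$$

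The instanton result is the value of eq. (15) on the background $V_0=0$. For $E_a=-\kappa_a^2$ we then have

$$\lambda_a=\kappa_a,\qquad Y_a=2\kappa_ax,\qquad\sin\vartheta=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2}.$$

In units $|E|=1$, the two-instanton fields of refs. [8,10] satisfy $\varphi_a^2=8\kappa_a\psi_a^2$, and their collective coordinates satisfy $ds\,df=(\kappa_1+\kappa_2)\,dx_0\,df_0$. Equation (15) thus reproduces the formula of ref. [10], including the factor $(\kappa_1+\kappa_2)/2\kappa_1^2\kappa_2^2$ obtained there from functional determinants.

We turn to currents. The matrix element of the current between two levels has modulus $e\omega|P_{kl}(x)|$, where $P_{kl}(x)=\int_{-\infty}^x\psi_k\psi_l$. We therefore define the even function

$$\Gamma(\omega,x)=\Big\langle\sum_{kl}\delta(E_1-E_k)\,\delta(E_2-E_l)\,P_{kl}(0)P_{kl}(x)\Big\rangle,\tag{16}$$

which satisfies $\partial_x^2\Gamma=-\rho_1\rho_2S$. The dissipative nonlocal conductivity is $\pi e^2\omega^2\Gamma(\omega,x)$. As in ref. [10], we keep the two energies fixed. The zero-temperature Kubo formula adds an average over $|E-E_F|<\omega/2$.

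Equation (11) gives $\int_{-\infty}^x\psi\psi^T=1-\hat c^{1/2}(\hat c+M)^{-1}\hat c^{1/2}$. Hence

$$\Gamma(\omega,x)=\frac{\rho_1\rho_2}{2\lambda_1\lambda_2}\int ds\,df\,\langle P(0)P(x)\rangle,\qquad P=\frac{\cos\vartheta}{\mathcal D}.\tag{17}$$

At $x=0$ the integral is elementary. With $m_a=1/c_a$,

$$2\int ds\,df\,P(0)^2=\int_0^\infty\!\!\int_0^\infty\frac{\cos^2\vartheta\;dm_1dm_2}{(1+m_1+m_2+m_1m_2\sin^2\vartheta)^2}=\eta .\tag{18}$$

To average $\eta$, we use the white noise $\tilde V_0=V_0-2(\ln M_{11})''$. Its left-decaying solution at $E_2$ is $\tilde u_2=u_2-u_1M_{12}/M_{11}$, and $\int_{-\infty}^x\tilde u_2^2=M_{22}e^{-\eta}$. We mark all quantities built from $\tilde u_2$ by a tilde.

The Wronskian relation $u_1u_2'-u_1'u_2=-\omega M_{12}$ gives

$$\tilde u_2'+(g_1-z_1)\tilde u_2=-\omega M_{12}/u_1 .$$

Multiplying by $g_1$, we obtain $u_2/\tilde u_2=1-g_1(\tilde z_2+g_1-z_1)/\omega$. Therefore

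$$e^{\eta}=\frac{\tilde g_2}{g_2}\Big[1-\frac{g_1(\tilde z_2+g_1-z_1)}{\omega}\Big]^2 .\tag{19}$$

The variables $g_2$ and $\tilde g_2$ have the same distribution. The variable $\tilde z_2$ depends only on $\tilde V_0$ to the left, so it is independent of $(z_1,g_1)$. Finally, $g_1-z_1$ may be replaced by $z_1$ by the symmetry of eq. (6).

The local conductance $G(\omega)=\pi e^2\omega^2\Gamma(\omega,0)$, which describes the response to a voltage step at one point, is thus

$$\boxed{\,G(\omega)=\frac{8\pi e^2\omega^2N_1N_2}{\gamma^2}\int dz\,dg\,d\hat z\,d\hat g\;p_{E_1}(z,g)\,p_{E_2}(\hat z,\hat g)\,\ln\Big|1-\frac{g(z+\hat z)}{\omega}\Big|\,}\tag{20}$$

The integral equals $\langle\eta\rangle/2$. The result holds for all $E_1<E_2$, including transitions from the tail into the band. It also gives a moment of the dynamic correlator, since $\rho_1\rho_2\int|x|S\,dx=-2\Gamma(\omega,0)$.

Two limits test this formula. In the tail, Laplace expansion of eq. (6) gives, to first order in $\gamma$,

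$$\langle g\rangle=2\langle z\rangle=2\kappa-\frac{\gamma}{4\kappa^2},\qquad\mathrm{Var}\,g=\frac{\gamma}{2\kappa},\qquad\mathrm{Var}\,z=\mathrm{Cov}(z,g)=\frac{\gamma}{4\kappa}.$$

Expanding the logarithm, we find

$$\langle\eta\rangle=2\ln\frac{\kappa_1+\kappa_2}{\kappa_1-\kappa_2}-\frac{\gamma\,(\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2)}{2\kappa_1^2\kappa_2^2(\kappa_1+\kappa_2)}+O(\gamma^2).\tag{21}$$

The second term lies beyond the Gaussian approximation. It is symmetric in the two levels, as it must be, although eq. (20) is not manifestly so.

For $E=k^2\gg\gamma^{2/3}$ and $\omega\ll E$, the exponent in eq. (6) reduces to $-2g(z^2+k^2)/\gamma$. Then $z$ is a Cauchy variable of width $k$, and $2g(z^2+k^2)/\gamma$ is an independent exponential variable. The two Cauchy averages are done by residues, with the result

$$G=\frac{e^2\nu^2}{4\pi}\int_0^\infty dt\,e^{-t}\ln\Big(1+\frac{t^2}{\nu^2}\Big),\qquad\nu=\frac{4k\omega}{\gamma}=2\omega\tau .\tag{22}$$

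Here $\tau$ is the backscattering time. For $\nu\gg1$ we recover the conductance quantum $e^2/2\pi$.

## AC conductivity

The conductivity is the integral of the nonlocal response,

$$\mathrm{Re}\,\sigma(\omega)=\frac{\pi e^2\rho_1\rho_2\,\omega^2}{2\lambda_1\lambda_2}\int dx\,ds\,df\,\Big\langle\frac{\cos\vartheta(0)\cos\vartheta(x)}{\mathcal D(0)\,\mathcal D(x)}\Big\rangle .\tag{23}$$

This is exact for all $E$, $\omega$ and $\gamma$. We shall deduce from it that, for fixed $E$ and $\gamma$ and for $\omega\to0$,

$$\boxed{\,\mathrm{Re}\,\sigma(\omega)=\frac{\pi e^2\rho^2}{2\lambda^3}\,\omega^2\Big[\ln\frac{\omega_0}{\omega}+o(1)\Big]^2\,}\tag{24}$$

where

$$\ln\omega_0=1+\mathcal L(E)-\frac{\gamma\,\mathcal L'(E)}{8\lambda},\qquad\mathcal L(E)=\int dz\,dg\,d\hat z\,d\hat g\;p_E(z,g)\,p_E(\hat z,\hat g)\,\ln|g(z+\hat z)| .\tag{25}$$

The prefactor in eq. (24) is the one Mott's argument predicts. The new information is $\omega_0$.

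Below, $\ell=\ln(1/\omega)$ and $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$. All estimates are uniform for $E$ in bounded intervals, so the average over the Fermi window does not affect eq. (24). We repeatedly use two consequences of eq. (6): $z$ has a bounded density, and $g$, $\ln g$ and $\ln(1+|z|)$ have finite moments of all orders.

*Fluctuations of the growth.* At a single energy let $Y=\int_0^xg$ and $\zeta=z+\hat z$, where $\hat z=-r'/r$. At each point $\hat z$ is distributed as $z$ and is independent of the potential to the left. Since the Wronskian $ur\zeta$ is constant and $U=u^2/g$,

$$Y(x)+\ln(g\zeta^2)\Big|_0^x=-\ln\frac{r(x)^2}{r(0)^2}.\tag{26}$$

For $x>0$ the right side has mean $2\lambda x$ and is independent of the potential on the negative half-line. Let $h$ be the average of $\ln(g\zeta^2)$ over $\hat z$. Then $Y+h-2\lambda x$ is a martingale with stationary increments, which have all moments. Burkholder's inequality and the orthogonality of the increments give, for every $q$,

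$$\|Y(x)-2\lambda x\|_q=O(\sqrt{1+x}),\qquad\mathrm{Var}\,Y(x)=vx+O(\sqrt{1+x}).\tag{27}$$

To find $v$, take the covariance of eq. (26) with $g(0)$. The right side drops out. The boundary term at $x$ decorrelates as $x\to\infty$, because white noise is mixing. Hence

$$v=\lim_{x\to\infty}2\,\mathrm{Cov}[g(0),Y(x)]=2\,\mathrm{Cov}[g,\ln(g\zeta^2)]=-\gamma\mathcal L'(E).\tag{28}$$

In the last step we used that $\partial_E$ multiplies $p_E$ by $-2(g-\langle g\rangle)/\gamma$, and that $\zeta$ is symmetric in $z$ and $\hat z$. Other integral forms of this variance are known [22].

Equation (19) shows that all moments of $\eta-2\ell$ stay bounded as $\omega\to0$. By uniform integrability we may pass to the limit in its mean:

$$\|\eta-2\ell\|_q=O(1),\qquad\langle\eta\rangle=2\ell+2\mathcal L(E)+o(1).\tag{29}$$

*Large distances.* It suffices to consider $x>0$. Let $d(x)$ be the distance from $s$ to the interval $[\bar Y-\eta,\bar Y]$. The denominator $\mathcal D$ exceeds both $e^{d}$ and $2\cosh(f+\beta)$, so

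$$|P|\le e^{-d/2}\,[2\cosh(f+\beta)]^{-1/2}.$$

We also have $d(0)+d(x)\ge\bar Y(x)-\eta(x)$. Using the Cauchy-Schwarz inequality in $f$, we obtain

$$\int ds\,df\,|P(0)P(x)|\le2\,[\eta(0)+8]\,\exp\big\{-\tfrac14[\bar Y(x)-\eta(x)]_+\big\},\tag{30}$$

where $[a]_+=\max(a,0)$. By eqs. (27) and (29) and Markov's inequality, for $x>\ell^2$ the mean of the right side is $O(\ell x^{-q})$ for every $q$. This region contributes $o(1)$ to the integral in eq. (23). The same argument shows that the integral converges absolutely at any fixed $\omega$.

*Reduction to one growth process.* Consider the window $0\le x\le\ell^2$. Since $\eta'=g_2-\tilde g_2$, the minimum of $\eta-2\ell$ on each unit interval has bounded moments. Therefore, except on an event of probability smaller than any power of $1/\ell$,

$$\sin\vartheta\le\omega^{1/2}\ \text{ throughout the window},\qquad\int_0^{\ell^2}(g_1+\tilde g_2)\,dx\le\ell^3 .$$

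By eq. (30), the exceptional event contributes $o(1)$.

The definition of $\tilde u_2$ can be written as $y_2=y_1\cos\vartheta+\tilde y_2\sin\vartheta$. It follows that $|g_2-g_1|\le(g_1+\tilde g_2)\sin\vartheta$. Outside the exceptional event we thus have $|\beta|\le\omega^{1/2}\ell^3$, and $\cos\vartheta$ stays within $O(\omega)$ of one of the values $\pm1$.

Up to this constant sign and a factor $1+O(\omega^{1/3})$, uniform in $s$ and $f$, we may then replace $P$ by

$$P_0=\frac{F(A_x-s)-F(B_x-s)}{b}=\frac{1-\epsilon}{e^{s-Y_2}+b(1+\epsilon)+e^{Y_2-\eta-s}}.\tag{31}$$

Here $F(a)=1/(1+e^{-a})$, $b=2\cosh f$, $\epsilon=e^{-\eta}/b^2$, and

$$A_x=Y_2(x)+\ln b,\qquad B_x=Y_2(x)-\eta(x)-\ln b .$$

Both $A_x$ and $B_x$ increase with $x$, at the rates $g_2$ and $\tilde g_2$. The function $P_0$ obeys eq. (30) with $Y_2$ in place of $\bar Y$, so we can restore the large distances and the exceptional event. We arrive at

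$$\mathrm{Re}\,\sigma=\frac{\pi e^2\rho_1\rho_2\,\omega^2}{4\lambda_1\lambda_2}\Big[\int\frac{df}{2\cosh^2f}\,K(f)+o(1)\Big],\qquad K=2\int_0^\infty\langle J(x)\rangle\,dx,\tag{32}$$

where $J=b^2\int ds\,P_0(0)P_0(x)$.

*The remaining integrals.* Let $\Theta(a)=a\coth(a/2)$. The identity $\int ds\,F(a-s)[1-F(-s)]=[\Theta(a)+a]/2$ gives

$$2J=\Theta(A_0-B_x)+\Theta(B_0-A_x)-\Theta(A_0-A_x)-\Theta(B_0-B_x).\tag{33}$$

Put $\Delta=\langle\eta\rangle+2\ln b$. The four arguments have means $\Delta-2\lambda_2x$, $-\Delta-2\lambda_2x$, $-2\lambda_2x$ and $-2\lambda_2x$. Their fluctuations are $O(\sqrt{1+x})$ in every norm $\|\cdot\|_q$.

Since $0\le\Theta(a)-|a|\le2e^{-|a|/2}$, Markov's inequality shows that replacing $\Theta(a)$ by $|a|$ changes $K$ by $O(\sqrt\Delta)$. After this replacement, the monotonicity of $A_x$ and $B_x$ gives $J=[A_0-B_x]_+$.

Write $A_0-B_x=m+\xi_x$, with $m=\Delta-2\lambda_2x$ and $\langle\xi_x\rangle=0$. Equations (27) and (29) imply

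$$\langle\xi_x^2\rangle=v_2x+O(\sqrt{1+x}),\qquad\|\xi_x-\xi_{x'}\|_q=O(\sqrt{1+|x-x'|}).$$

We split

$$\langle[m+\xi_x]_+\rangle=[m]_++\langle\chi(m,\xi_x)\rangle,\qquad\chi(m,\xi)=[m+\xi]_+-[m]_+-\xi\,\mathbf 1_{m>0}.$$

The first term contributes $\Delta^2/2\lambda_2$ to $K$. The function $\chi$ is Lipschitz in $\xi$ with constant 1, and it satisfies $0\le\chi\le\xi^6/|m|^5$ and $\int\chi\,dm=\xi^2/2$.

Let $x_*=\Delta/2\lambda_2$. For $|x-x_*|<x_*^{3/5}$ we replace $\xi_x$ by $\xi_{x_*}$, at a total cost $O(x_*^{9/10})$. Outside this interval the sixth-moment bound gives $O(x_*^{3/5})$, with either choice of $\xi$. The second term therefore contributes $\langle\xi_{x_*}^2\rangle/2\lambda_2$ up to these errors, and

$$K=\frac{\Delta^2}{2\lambda_2}+\frac{v_2\,\Delta}{4\lambda_2^2}+O(\Delta^{9/10}).\tag{34}$$

The weight $df/2\cosh^2f$ has unit mass. Under it, $\ln b$ has mean 1 and finite variance. The parameters at $E_{1,2}$ differ from those at $E$ by $O(\omega)$. Hence the bracket in eq. (32) equals

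$$\frac1{2\lambda}\Big(\langle\eta\rangle+2+\frac{v}{4\lambda}\Big)^2+O(\ell^{9/10}).$$

Inserting eqs. (28) and (29) gives eqs. (24) and (25).

*Limiting cases.* In the tail, the moments listed above eq. (21) give $\mathcal L=\ln4|E|-3/(16\mathcal A)+\dots$ and $v/8\lambda=1/(16\mathcal A)+\dots$. Thus

$$\ln\frac{\omega_0}{\omega}=\ln\frac{4|E|}{\omega}+1-\frac1{8\mathcal A}+O(\mathcal A^{-2}).\tag{35}$$

The first two terms are the combination $D_0-\ln2+1$ of ref. [10], where $D_0\simeq\ln(8|E|/\omega)$. The third is its first correction.

At high energy, $g$ has a gamma distribution of index $1/2$ and mean $2\lambda=\gamma/4k^2$, while $z+\hat z$ is Cauchy of width $2k$. Then $\mathcal L=\ln(\gamma/4k)-\mathbf C$, where $\mathbf C$ is Euler's constant, and $v=4\lambda$. Equation (25) gives

$$\ln^2\frac{\omega_0}{\omega}=\ln^2\nu+(2\mathbf C-3)\ln\nu+\text{const}.\tag{36}$$

This is the coefficient known from the weak-disorder diagram technique [3,4].

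## Discussion and conclusions

Equation (12) explains why the instanton calculation is so simple. The collective coordinates and their flat measure are exact at every energy. All fluctuations are contained in the weight $\rho/2\lambda$ per state and in the background on which the solitons are built.

The three terms of $\ln\omega_0$ have distinct origins. The constant comes from the distribution of the mixing parameter $f$ of the resonant pair. The term $\mathcal L$ comes from the mean displacement of one inserted state by the other. The last term, $v/8\lambda$, comes from the fluctuations of the wave function tails emphasized in ref. [6]. It tends to $1/2$ at high energy and is small, but not zero, in the tail.

Two limitations remain. We have not determined the pure $\omega^2$ term of the conductivity at general energy, which ref. [10] gives in the limit $\mathcal A\to\infty$. Also, at general frequency eq. (23) is still an average over two oscillators (5) driven by the same noise. Only the local response has been reduced to an ordinary integral.

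In conclusion, the two-instanton formula extends to an exact identity for any number of levels at arbitrary energies. For two levels it gives the local conductance at all frequencies, and the subleading term of the Mott-Berezinskii law throughout the spectrum.
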